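\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\def\F{\mathbb F}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}
\title{\bf An elementary classification of the\\
tridiagonal pairs of $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tridiagonal pair consists of two diagonalizable linear maps $A,A^*$ that
together act irreducibly on a finite-dimensional vector space, each of them in
block tridiagonal fashion on the eigenspaces of the other. The pair has
$q$-Racah type if its eigenvalues have the form $a+bq^{2i-d}+cq^{d-2i}$ and
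$a^*+b^*q^{2i-d}+c^*q^{d-2i}$ $(0\le i\le d)$, with $qbcb^*c^*\ne0$ and
$q^2\ne\pm1$. Ito and Terwilliger classified these pairs over an algebraically
closed field, by means of $U_q(\widehat{\mathfrak{sl}}_2)$ and a Drinfel'd
polynomial. We give a short, self-contained proof of their theorem that uses only
linear algebra. Existence is proved by induction on $d$, where each step takes one
pair of $2\times2$ block matrices and one root of a determinant. Uniqueness is
proved by Lagrange interpolation.
\end{abstract}

\section{Tridiagonal pairs}

Let $\F$ be a field. All vector spaces are over $\F$ unless we say otherwise. We
start with the object to be classified.

\begin{definition}\label{def:tdp}\rm
\cite[Definition~1.1]{ITT}
Let $V$ be a nonzero finite-dimensional vector space. Linear maps $A,A^*$ from $V$
to $V$ form a {\it tridiagonal pair} (or {\it TD pair}) if the following hold.
\begin{itemize}
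\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $\{V_i\}_{i=0}^d$ so that
\begin{equation}\label{eq:t1}
A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}\qquad(0\le i\le d).
\end{equation}
\item[(iii)] The eigenspaces of $A^*$ can be listed as $\{V^*_i\}_{i=0}^\delta$
so that
\begin{equation}\label{eq:t2}
AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}\qquad(0\le i\le\delta).
\end{equation}
\item[(iv)] $V$ is {\it irreducible}: the only subspaces invariant under both maps
are $0$ and $V$.
\end{itemize}
Here and below, a term whose index is out of range is zero. The star is only a
label and does not indicate an adjoint.
\end{definition}

We give some background. TD pairs arose from the $P$- and $Q$-polynomial
association schemes, and Ito, Tanabe and Terwilliger developed their basic theory
in \cite{ITT}. In particular $d=\delta$ and $\dim V_i=\dim V^*_i$
\cite[Lemma~4.5, Corollary~5.7]{ITT}. One calls $d$ the {\it diameter}, and calls
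the pair {\it sharp} if $\dim V^*_0=1$. Over an algebraically closed field every
TD pair is sharp \cite[Theorem~1.3]{NTstructure}. Let $\theta_i$ and $\theta^*_i$
be the eigenvalues belonging to $V_i$ and $V^*_i$. The pair has {\it $q$-Racah
type} if
\begin{gather}
\theta_i=a+bq^{2i-d}+cq^{d-2i},\qquad
\theta^*_i=a^*+b^*q^{2i-d}+c^*q^{d-2i}\qquad(0\le i\le d),\label{eq:qr1}\\
qbcb^*c^*\ne0,\qquad q^2\ne\pm1\label{eq:qr2}
\end{gather}
for some $q,a,b,c,a^*,b^*,c^*$ in the algebraic closure of $\F$.

Ito and Terwilliger classified the TD pairs of $q$-Racah type over an
algebraically closed field in \cite{IT}. They realized these pairs inside tensor
products of evaluation modules for $U_q(\widehat{\mathfrak{sl}}_2)$. In
\cite{ITaug} they used the quantum loop algebra to treat the case where $\F=\mathbb
C$ and $q$ is not a root of unity; see also the survey \cite{Ito}. The
classification of all sharp TD pairs by Ito, Nomura and Terwilliger \cite{INT}
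takes the $q$-Racah case as an input.

In this paper we give an elementary proof of the main theorem of \cite{IT}, which
is Theorem~\ref{thm:main} below. The proof quotes no result about TD pairs or
quantum groups. In the last section we note that the classification in \cite{INT}
follows with little further work.

\section{Tridiagonal systems}

The classification is stated for TD pairs with a chosen ordering of their
eigenspaces. Given orderings as in Definition~\ref{def:tdp}, put
\begin{equation}\label{eq:E}
E_i=\prod_{j\ne i}\frac{A-\theta_jI}{\theta_i-\theta_j},\qquad
E^*_i=\prod_{j\ne i}\frac{A^*-\theta^*_jI}{\theta^*_i-\theta^*_j}
\qquad(0\le i\le d).
\end{equation}
Thus $E_i$ is the projection onto $V_i$ along the other eigenspaces of $A$, and
similarly for $E^*_i$.

\begin{definition}\rm
\cite[Definition~2.1]{ITT}
The sequence $\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ is called a {\it TD
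system}. An {\it isomorphism} of TD systems is a linear bijection that intertwines
corresponding terms of the two sequences.
\end{definition}

For $0\le i\le d$ we use the following polynomials in an indeterminate $\lambda$:
\[
\tau_i=\prod_{j=0}^{i-1}(\lambda-\theta_j),\qquad
\eta_i=\prod_{j=0}^{i-1}(\lambda-\theta_{d-j}),\qquad
\eta^*_i=\prod_{j=0}^{i-1}(\lambda-\theta^*_{d-j}).
\]

\begin{definition}\rm
\cite[Section~2]{IT}
Suppose that $\Phi$ is sharp. Then $E^*_0$ has rank one, so there are scalars
$\zeta_i$ with
\begin{equation}\label{eq:zeta}
E^*_0\tau_i(A)E^*_0=
\frac{\zeta_i}{(\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)}\,E^*_0
\qquad(0\le i\le d).
\end{equation}
They form the {\it split sequence} of $\Phi$. The {\it parameter array} of $\Phi$
is $(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d;\{\zeta_i\}_{i=0}^d)$.
\end{definition}

\section{The classification}

\begin{definition}\rm
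A sequence $(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ of scalars in $\F$ is
{\it $q$-Racah} if the $\theta_i$ are distinct, the $\theta^*_i$ are distinct, and
\eqref{eq:qr1}, \eqref{eq:qr2} have a solution.
\end{definition}

\begin{theorem}\label{thm:main}
{\rm (Ito and Terwilliger \cite[Theorem~3.3]{IT})}
Let $\F$ be algebraically closed, let $d\ge0$, and let
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ be a $q$-Racah sequence in $\F$.
For scalars $\{\zeta_i\}_{i=0}^d$ in $\F$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] Some TD system $\Phi$ over $\F$ has parameter array
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d;\{\zeta_i\}_{i=0}^d)$.
\item[\rm(ii)] $\zeta_0=1$, $\zeta_d\ne0$, and
$\sum_{i=0}^d\eta_{d-i}(\theta_0)\eta^*_{d-i}(\theta^*_0)\zeta_i\ne0$.
\end{itemize}
When these conditions hold, $\Phi$ is unique up to isomorphism.
\end{theorem}

The characteristic of $\F$ is arbitrary, and $q$ may be a root of unity. The proof
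is completed in Section~9.

\section{An outline of the proof for Theorem \ref{thm:main}}

We replace the split sequence by the scalars $m_i=\tr(E^*_0E_i)$. Condition (ii)
then says that $\sum_i m_i=1$ and $m_0m_d\ne0$, and irreducibility can be arranged
at the end by passing to a composition factor (Section~5). A $2\times2$ block
construction with one free parameter $z$ raises the diameter from $d-1$ to $d$. It
changes the scalars $\{n_i\}_{i=0}^{d-1}$ of the smaller system into
\[
m_i=p_in_i+(1-p_{i-1})n_{i-1},
\]
where each $p_i$ is a polynomial of degree one in $z$ (Section~6). Given the
$m_i$, these are $d+1$ linear equations for the $d$ unknowns $n_i$. They are
solvable as soon as $z$ is a root of a certain determinant, so induction on $d$
gives existence (Section~7). Uniqueness is proved in Section~8.

Several ingredients are known. The block matrices of Section~6 are, up to
normalization, those of Baseilhac \cite[Sections~2,~3]{Bas}, who obtained them
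from the coproduct of the quantum loop algebra. For generic complex parameters he
found their eigenvectors and block tridiagonal form. The scalars $m_i$ are
familiar for Leonard systems \cite{Ter}, and trace formulas for the split sequence
are in \cite{NTsharp}. Section~5 collects, with proofs, arguments from
\cite{ITT,NTsharp,IT,ITmock}. Proposition~\ref{prop:corner} is a theorem of Nomura
and Terwilliger \cite[Theorem~2.6(i)]{NTstructure}, who also derived uniqueness
from it. Their proof uses interpolation too, and the reduction of words by their
exponents goes back to \cite{ITshape}.

What appears to be new is the recursion for the $m_i$ and its solution in
Section~7, together with the short induction in Section~8. With these there is no
need for the quantum affine algebra, the tridiagonal relations, the split
decomposition, or the product formula for Drinfel'd polynomials.

\section{Weak systems and their trace sequences}

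In this section $\F$ is any field, and each of $\{\theta_i\}_{i=0}^d$,
$\{\theta^*_i\}_{i=0}^d$ is any sequence of distinct scalars in $\F$. We relax the
definition of a TD system, in the spirit of \cite{ITmock}.

\begin{definition}\rm
A {\it weak system} for $(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ is a
finite-dimensional vector space $V$ with linear maps $A,A^*$ on $V$, such that the
subspaces $V_i=\ker(A-\theta_iI)$ and $V^*_i=\ker(A^*-\theta^*_iI)$ satisfy
$V=\sum_iV_i=\sum_iV^*_i$ and \eqref{eq:t1}, \eqref{eq:t2} with $\delta=d$. It is
{\it sharp} if $\dim V^*_0=1$.
\end{definition}

So a TD system amounts to an irreducible weak system in which all $V_i,V^*_i$ are
nonzero. Define $E_i,E^*_i$ by \eqref{eq:E}. The axioms of a weak system are
equivalent to the identities
$\prod_i(A-\theta_iI)=\prod_i(A^*-\theta^*_iI)=0$ and
\begin{equation}\label{eq:band}
E_iA^{*k}E_j=E^*_iA^kE^*_j=0\qquad\mbox{if }|i-j|>k\ge0.
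\end{equation}
Therefore invariant subspaces, quotients and direct sums of weak systems are weak
systems.

\begin{definition}\rm
The {\it trace sequence} of a sharp weak system is $\{m_i\}_{i=0}^d$, where
$m_i=\tr(E^*_0E_i)$.
\end{definition}

Since $E^*_0$ has rank one, we have $\sum_im_i=1$ and $E^*_0E_iE^*_0=m_iE^*_0$.
Hence
\begin{equation}\label{eq:moment}
E^*_0f(A)E^*_0=\sum_{j=0}^dm_jf(\theta_j)\,E^*_0\qquad(f\in\F[\lambda]).
\end{equation}
By \eqref{eq:zeta}, the split sequence of a sharp TD system is therefore
\begin{equation}\label{eq:zm}
\zeta_i=(\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)
\sum_{j=0}^d\tau_i(\theta_j)m_j\qquad(0\le i\le d).
\end{equation}

\begin{lemma}\label{lem:zm}
Formula \eqref{eq:zm} defines a bijection $\{m_i\}\mapsto\{\zeta_i\}$ from
$\F^{d+1}$ to itself. Under this bijection, condition {\rm(ii)} of
Theorem~\ref{thm:main} corresponds to $\sum_im_i=1$ and $m_0m_d\ne0$.
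\end{lemma}
\begin{pf}
The matrix $(\tau_i(\theta_j))$ is triangular with nonzero diagonal, so the map is
bijective. We have $\zeta_0=\sum_jm_j$ and
$\zeta_d=\eta^*_d(\theta^*_0)\tau_d(\theta_d)m_d$. Since
$\eta_{d-k}(\theta_0)=(\theta_0-\theta_{k+1})\eta_{d-k-1}(\theta_0)$ for $k<d$,
induction on $k$ gives
\[
\sum_{i=0}^k\eta_{d-i}(\theta_0)\tau_i
=\eta_{d-k}(\theta_0)(\lambda-\theta_1)\cdots(\lambda-\theta_k)
\qquad(0\le k\le d).
\]
For $k=d$ the right side is $\eta_d$. So the sum in condition (ii) equals
\[
\eta^*_d(\theta^*_0)\sum_jm_j\eta_d(\theta_j)
=\eta^*_d(\theta^*_0)\eta_d(\theta_0)m_0.
\]
The scalars $\eta^*_d(\theta^*_0)$, $\tau_d(\theta_d)$, $\eta_d(\theta_0)$ are
nonzero, and the lemma follows.
\end{pf}

\begin{lemma}\label{lem:flag}
In an irreducible weak system with $V_0\ne0$, the space
\[
Z_i=(V^*_0+\cdots+V^*_i)\cap(V_{i+1}+\cdots+V_d)
\]
is zero for $0\le i\le d$.
\end{lemma}
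\begin{pf}
We have $Z_d=0$. For $i<d$, \eqref{eq:t1} and \eqref{eq:t2} give
$(A-\theta_{i+1}I)Z_i\subseteq Z_{i+1}$ and
$(A^*-\theta^*_iI)Z_i\subseteq Z_{i-1}$. So $\sum_iZ_i$ is invariant. It lies in
$V_1+\cdots+V_d\ne V$, so it is zero.
\end{pf}

\begin{proposition}\label{prop:irr}
For scalars $\{m_i\}_{i=0}^d$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] They form the trace sequence of a sharp TD system.
\item[\rm(ii)] They form the trace sequence of a sharp weak system, and
$m_0m_d\ne0$.
\end{itemize}
\end{proposition}
\begin{pf}
(i)$\Rightarrow$(ii). As $Z_0=0$, the map $E_0$ is injective on $V^*_0$.
Exchanging $A$ and $A^*$, we see that $E^*_0$ is injective on $V_0$. So
$E^*_0E_0E^*_0\ne0$, that is, $m_0\ne0$. Reversing the order of the $V_i$ gives
$m_d\ne0$.

(ii)$\Rightarrow$(i). The ranks of $E^*_0$ on the composition factors of $V$ add
up to one, so some factor $L$ has $\dim E^*_0L=1$. The identities
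$E^*_0E_iE^*_0=m_iE^*_0$ hold on $L$. Hence $L$ is an irreducible sharp weak
system with the same trace sequence, and $E_0L$, $E_dL$ are nonzero. Also
$E^*_dL\ne0$. Indeed, otherwise $d\ge1$, and Lemma~\ref{lem:flag} for $L$ with
$i=d-1$ gives $E_dL=0$. If $E_iL=0$ with $0<i<d$, then $E_0L+\cdots+E_{i-1}L$ is a
nonzero proper invariant subspace, which is impossible. In the same way
$E^*_iL\ne0$ for $0<i<d$. So $L$ carries a TD system.
\end{pf}

\section{Doubling a weak system}

In this section we construct a weak system of diameter $d$ from one of diameter
$d-1$.

\begin{assumption}\label{ass}\rm
The field $\F$ is algebraically closed, $d\ge1$, and
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ is a $q$-Racah sequence that
satisfies \eqref{eq:qr1}, \eqref{eq:qr2} with $a=a^*=0$.
\end{assumption}

For $0\le i\le d-1$ put
\[
x_i=bq^{2i+1-d},\qquad y_i=cq^{d-1-2i},\qquad\vartheta_i=x_i+y_i,
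\]
and define $x^*_i,y^*_i,\vartheta^*_i$ in the same way from $b^*,c^*$. Then
\begin{equation}\label{eq:xy}
\theta_i=q^{-1}x_i+qy_i,\qquad\theta_{i+1}=qx_i+q^{-1}y_i,\qquad x_iy_i=bc,
\end{equation}
and likewise with stars.

\begin{lemma}\label{lem:distinct}
For $i,k\ge0$ with $i+k\le d-1$ we have $q^kx_i\ne q^{-k}y_i$ and
$q^kx^*_i\ne q^{-k}y^*_i$. Moreover the sequence
$(\{\vartheta_i\}_{i=0}^{d-1};\{\vartheta^*_i\}_{i=0}^{d-1})$ is $q$-Racah.
\end{lemma}
\begin{pf}
We have
\begin{align*}
\theta_{i+k+1}-\theta_i&=(q^{k+1}-q^{-k-1})(q^kx_i-q^{-k}y_i),\\
\vartheta_{i+k}-\vartheta_i&=(q^k-q^{-k})(q^kx_i-q^{-k}y_i).
\end{align*}
Both factors in the first line are nonzero for all admissible $i,k$. By the second
line the $\vartheta_i$ are distinct. The same holds with stars. Finally,
$\vartheta_i,\vartheta^*_i$ have the form \eqref{eq:qr1} with $d-1$ in place of
$d$.
\end{pf}

\begin{definition}\label{def:double}\rm
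Let $W$, with maps $B,B^*$, be a sharp weak system for
$(\{\vartheta_i\}_{i=0}^{d-1};\{\vartheta^*_i\}_{i=0}^{d-1})$. Denote its
eigenspaces by $W_i,W^*_i$, its projections by $F_i,F^*_i$, and its trace sequence
by $\{n_i\}_{i=0}^{d-1}$. Let $0\ne t\in\F$ and $h=q-q^{-1}$. On
$V=W\oplus W=\F^2\otimes W$ define
\[
A=\begin{pmatrix}qB&-hI\\ hbcI&q^{-1}B\end{pmatrix},\qquad
A^*=\begin{pmatrix}q^{-1}B^*&htb^*c^*I\\ -ht^{-1}I&qB^*\end{pmatrix}.
\]
\end{definition}

\begin{lemma}\label{lem:double}
With these maps, $V$ is a sharp weak system for
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$.
\end{lemma}
\begin{pf}
For $0\le i\le d-1$ let
\[
X_i=\binom{1}{x_i}\otimes W_i,\qquad Y_i=\binom{1}{y_i}\otimes W_i.
\]
Since $x_i\ne y_i$, we have $\F^2\otimes W_i=X_i\oplus Y_i$. By \eqref{eq:xy},
\[
\begin{pmatrix}q\vartheta_i&-h\\ hx_iy_i&q^{-1}\vartheta_i\end{pmatrix}
\binom{1}{x_i}=\theta_i\binom{1}{x_i},
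\]
and the same holds with $x_i,y_i$ exchanged and $\theta_{i+1}$ in place of
$\theta_i$. So $A$ acts on $X_i$ as $\theta_i$ and on $Y_i$ as $\theta_{i+1}$.
Therefore $V=\sum_iV_i$ and
\begin{equation}\label{eq:Vi}
V_i=X_i\oplus Y_{i-1}\qquad(0\le i\le d).
\end{equation}
Write $A^*=D\otimes B^*+N\otimes I$, where $D={\rm diag}(q^{-1},q)$ and $N$ is a
$2\times2$ matrix. For $u\in\F^2$ and $w\in W_i$, the vector $A^*(u\otimes w)$ is
the sum of an element of $\F^2\otimes W_i$ and the two terms
$Du\otimes F_{i\pm1}B^*w$. Now
\[
D\binom{1}{x_i}=q^{-1}\binom{1}{q^2x_i},\qquad
D\binom{1}{y_i}=q^{-1}\binom{1}{q^2y_i},
\]
while $q^2x_i=x_{i+1}$ and $q^2y_i=y_{i-1}$ when these indices are in range. Hence
both $A^*X_i$ and $A^*Y_{i-1}$ lie in
\[
Y_{i-2}+\F^2\otimes W_{i-1}+\F^2\otimes W_i+X_{i+1}=V_{i-1}+V_i+V_{i+1}.
\]
This is \eqref{eq:t1}.

The change of coordinates $(w_1,w_2)\mapsto(w_2,t^{-1}w_1)$ turns $A^*,A$ into the
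two matrices of Definition~\ref{def:double} with starred and unstarred symbols
exchanged. So the same argument gives $V=\sum_iV^*_i$ and \eqref{eq:t2}, with
\begin{equation}\label{eq:Vis}
V^*_i=\binom{tx^*_i}{1}\otimes W^*_i\ \oplus\
\binom{ty^*_{i-1}}{1}\otimes W^*_{i-1}\qquad(0\le i\le d).
\end{equation}
In particular $\dim V^*_0=\dim W^*_0=1$.
\end{pf}

For $z\in\F$ and $0\le i\le d-1$ define
\begin{equation}\label{eq:p}
p_i(z)=\frac{z-x_iy^*_0-y_ix^*_0}{(x_i-y_i)(x^*_0-y^*_0)},
\quad\mbox{so that}\quad
1-p_i(z)=\frac{x_ix^*_0+y_iy^*_0-z}{(x_i-y_i)(x^*_0-y^*_0)}.
\end{equation}

\begin{lemma}\label{lem:rec}
Put $z=t^{-1}+tbcb^*c^*$. The trace sequence of $V$ is
\begin{equation}\label{eq:rec}
m_i=p_i(z)\,n_i+\bigl(1-p_{i-1}(z)\bigr)\,n_{i-1}\qquad(0\le i\le d).
\end{equation}
\end{lemma}
\begin{pf}
Consider the $2\times2$ matrices
\[
P_i=\frac{1}{x_i-y_i}\binom{1}{x_i}\begin{pmatrix}-y_i&1\end{pmatrix},\qquad
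P^*=\frac{1}{x^*_0-y^*_0}\binom{tx^*_0}{1}
\begin{pmatrix}t^{-1}&-y^*_0\end{pmatrix}.
\]
The first projects onto $\binom{1}{x_i}$ along $\binom{1}{y_i}$, and the second
projects onto $\binom{tx^*_0}{1}$ along $\binom{ty^*_0}{1}$. By \eqref{eq:Vi} and
\eqref{eq:Vis},
\[
E_i=P_i\otimes F_i+(I-P_{i-1})\otimes F_{i-1},\qquad E^*_0=P^*\otimes F^*_0.
\]
Take the trace of $E^*_0E_i$, using $\tr P^*=1$ and
\[
\tr(P^*P_i)=\frac{(t^{-1}-x_iy^*_0)(1-ty_ix^*_0)}{(x_i-y_i)(x^*_0-y^*_0)}=p_i(z).
\]
\end{pf}

\section{Weak systems with a given trace sequence}

We now solve \eqref{eq:rec} for $z$ and the $n_i$.

\begin{lemma}\label{lem:solve}
Under Assumption~\ref{ass}, let $\{m_i\}_{i=0}^d$ be scalars with sum $1$. Then
there exist $z\in\F$ and scalars $\{n_i\}_{i=0}^{d-1}$ with sum $1$ that satisfy
\eqref{eq:rec}.
\end{lemma}
\begin{pf}
Let $\{e_i\}_{i=0}^d$ be the standard basis of $\F^{d+1}$. Put $m=\sum_im_ie_i$
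and
\[
C_i(z)=p_i(z)e_i+(1-p_i(z))e_{i+1}\qquad(0\le i\le d-1).
\]
Then \eqref{eq:rec} reads $m=\sum_in_iC_i(z)$.

We claim that $C_0(z),\ldots,C_{d-1}(z)$ are linearly independent for every $z$.
Suppose not, and let $i$ and $i+k$ be the first and last indices that occur in a
nontrivial relation. The coefficients of $e_i$ and $e_{i+k+1}$ give $p_i(z)=0$ and
$1-p_{i+k}(z)=0$. Eliminating $z$ by \eqref{eq:p}, we get
\[
0=x_{i+k}x^*_0+y_{i+k}y^*_0-x_iy^*_0-y_ix^*_0
=(q^kx_i-q^{-k}y_i)(q^kx^*_0-q^{-k}y^*_0).
\]
This contradicts Lemma~\ref{lem:distinct} and proves the claim.

Next consider $\det(C_0(z),\ldots,C_{d-1}(z),m)$ as a polynomial in $z$. The
coefficient of $z$ in $C_i(z)$ is a nonzero multiple of $e_i-e_{i+1}$. So the
coefficient of $z^d$ in the determinant is a nonzero multiple of
\[
\det(e_0-e_1,\ldots,e_{d-1}-e_d,m)=m_0+\cdots+m_d=1.
\]
As $d\ge1$, the determinant has a root $z\in\F$. For this $z$ the claim shows that
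$m=\sum_in_iC_i(z)$ for some scalars $n_i$. The coordinates of each $C_i(z)$ add
up to $1$, so $\sum_in_i=\sum_im_i=1$.
\end{pf}

\begin{proposition}\label{prop:exist}
Let $\F$ be algebraically closed and let
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ be $q$-Racah. Every sequence
$\{m_i\}_{i=0}^d$ with sum $1$ is the trace sequence of a sharp weak system for
these eigenvalues, of dimension $2^d$.
\end{proposition}
\begin{pf}
We use induction on $d$. For $d=0$ take $V=\F$, $A=\theta_0I$, $A^*=\theta^*_0I$.
Let $d\ge1$. Adding scalars to $A,A^*$ does not change the projections, so we may
assume $a=a^*=0$. Choose $z$ and $\{n_i\}$ by Lemma~\ref{lem:solve}. By
Lemma~\ref{lem:distinct} and induction, $\{n_i\}$ is the trace sequence of a sharp
weak system $W$ for $(\{\vartheta_i\};\{\vartheta^*_i\})$, of dimension $2^{d-1}$.
Since $bcb^*c^*\ne0$, there is a nonzero $t\in\F$ with $t^{-1}+tbcb^*c^*=z$. Now
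apply Lemmas~\ref{lem:double} and~\ref{lem:rec}.
\end{pf}

\section{The algebra $E^*_0TE^*_0$}

In this section $V$ is any weak system over any field, and $T$ is the algebra
generated by $A,A^*$. Our goal is to show that a sharp TD system is determined by
its eigenvalues and its trace sequence.

\begin{lemma}\label{lem:three}
For $r,k,s\ge0$, the product $A^rA^{*k}A^s$ is a linear combination of products
$A^{r'}A^{*k}A^{s'}$, each with $r'\le k$ or $s'<k$. The same holds with $A,A^*$
exchanged.
\end{lemma}
\begin{pf}
We find polynomials $\{f_j\}_{j=0}^d$ of degree at most $k$ and $\{g_i\}_{i=0}^d$
of degree less than $k$ such that
\begin{equation}\label{eq:interp}
\theta_i^r\theta_j^s=f_j(\theta_i)+g_i(\theta_j)\qquad\mbox{whenever }|i-j|\le k.
\end{equation}
Choose them by interpolation in the order $g_d,f_d,g_{d-1},f_{d-1},\ldots,g_0,f_0$.
When we reach $g_i$, the $f_j$ with $j>i$ are known, and we impose
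\eqref{eq:interp} for $i<j\le i+k$. These are at most $k$ conditions. When we reach
$f_j$, the $g_i$ with $i\ge j$ are known, and we impose \eqref{eq:interp} for
$j\le i\le j+k$. These are at most $k+1$ conditions.

Multiply \eqref{eq:interp} by $E_iA^{*k}E_j$ and sum over $i,j$. By
\eqref{eq:band},
\[
A^rA^{*k}A^s=\sum_jf_j(A)A^{*k}E_j+\sum_iE_iA^{*k}g_i(A).
\]
The lemma follows, since each $E_i$ is a polynomial in $A$.
\end{pf}

\begin{proposition}\label{prop:corner}
The algebra $E^*_0TE^*_0$ is generated by the elements $E^*_0A^kE^*_0$ $(k\ge0)$.
\end{proposition}
\begin{pf}
This algebra is spanned by the words
\[
w=E^*_0A^{k_1}A^{*k_2}A^{k_3}\cdots A^{k_n}E^*_0
\qquad(n\mbox{ odd},\ k_1,\ldots,k_n\ge0).
\]
Let $k$ be the least exponent in $w$, and let $\ell$ be the first position where
it occurs. We show that $w$ is generated by the stated elements, by induction on
$(n,k,\ell)$ in lexicographic order. The case $n=1$ is clear, so let $n\ge3$.

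If $1<\ell<n$, apply Lemma~\ref{lem:three} to the factors in positions
$\ell-1,\ell,\ell+1$. Each resulting word has the same $n$. It has either an
exponent less than $k$, or the exponent $k$ in position $\ell-1$. So induction
applies.

If $\ell=1$, choose a polynomial $g$ of degree less than $k$ that agrees with
$\lambda^{k_2}$ at $\theta^*_j$ for $1\le j\le\min(k,d)$. Since
$E^*_0A^kE^*_j=0$ for $j>k$, there is a scalar $\kappa$ with
\[
E^*_0A^kA^{*k_2}=E^*_0A^kg(A^*)+\kappa E^*_0A^kE^*_0.
\]
Substitute this in $w$. The first term gives words with the same $n$ and an
exponent less than $k$. The second gives $\kappa E^*_0A^kE^*_0$ times a word with
$n-2$ exponents. Again induction applies. The case $\ell=n$ is the mirror image of
this one.
\end{pf}

\begin{corollary}\label{cor:unique}
Two sharp TD systems with the same $\{\theta_i\}$, $\{\theta^*_i\}$ and the same
trace sequence are isomorphic.
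\end{corollary}
\begin{pf}
Let $V,V'$ be the underlying spaces, and consider the weak system $V\oplus V'$.
Equation \eqref{eq:moment} holds on $V\oplus V'$, so $E^*_0TE^*_0=\F E^*_0$ by
Proposition~\ref{prop:corner}. Take nonzero $v\in E^*_0V$ and $v'\in E^*_0V'$, and
put $G=T(v,v')$. Then $E^*_0G=\F(v,v')$, so $G$ contains neither $(v,0)$ nor
$(0,v')$. By irreducibility, $G$ meets each summand in zero and projects onto each
summand. Thus $G$ is the graph of a linear bijection $V\to V'$ that commutes with
the action of $T$.
\end{pf}

\section{The proof of Theorem \ref{thm:main}}

Let $\{m_i\}_{i=0}^d$ correspond to $\{\zeta_i\}_{i=0}^d$ under \eqref{eq:zm}. By
Lemma~\ref{lem:zm}, condition (i) says that $\{m_i\}$ is the trace sequence of a
sharp TD system with the given eigenvalues, and condition (ii) says that
$\sum_im_i=1$ and $m_0m_d\ne0$. So (i) implies (ii) by Proposition~\ref{prop:irr},
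and (ii) implies (i) by Propositions~\ref{prop:exist} and~\ref{prop:irr}.
Uniqueness is Corollary~\ref{cor:unique}. \hfill$\Box$

\section{Remarks}

By \eqref{eq:Vi}, \eqref{eq:Vis} and induction, the weak system of
Proposition~\ref{prop:exist} has $\dim V_i=\dim V^*_i=\binom di$. The TD system in
Theorem~\ref{thm:main} is a composition factor of it. This recovers the bound
$\binom di$ on the dimensions of its eigenspaces \cite[Section~11]{IT}.

We finish by removing the hypotheses on the field and on the type. By
\cite[Theorem~11.1]{ITT}, for every TD system there is $\beta\in\F$ such that both
$\{\theta_i\}$ and $\{\theta^*_i\}$ satisfy the recurrence
\begin{equation}\label{eq:beta}
\theta_{i+1}=\theta_{i-2}+(\beta+1)(\theta_i-\theta_{i-1})\qquad(2\le i\le d-1).
\end{equation}
So the next result is the classification of all sharp TD systems
\cite[Theorem~3.1]{INT}. The idea of specializing from the $q$-Racah case is taken
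from \cite{INT}.

\begin{proposition}
The conclusion of Theorem~\ref{thm:main} holds over any field $\F$, for any two
sequences of distinct scalars $\{\theta_i\}_{i=0}^d$, $\{\theta^*_i\}_{i=0}^d$
that satisfy \eqref{eq:beta} with a common $\beta$.
\end{proposition}
\begin{pf}
Sections 5 and 8 apply as they stand. So it suffices to realize a given sequence
$\{m_i\}$ with sum $1$ as the trace sequence of a sharp weak system.

Take seven indeterminates $\hat\beta$ and $\hat\theta_i,\hat\theta^*_i$
$(i=0,1,2)$, and define the remaining $\hat\theta_i,\hat\theta^*_i$ by
\eqref{eq:beta}. Let $\mathcal O$ be the ring of rational functions over $\F$ that
are defined at the point $\hat\beta=\beta$, $\hat\theta_i=\theta_i$,
$\hat\theta^*_i=\theta^*_i$. (If $d<2$, choose the missing coordinates
arbitrarily.) The differences $\hat\theta_i-\hat\theta_j$ and
$\hat\theta^*_i-\hat\theta^*_j$ $(0\le i<j\le d)$ are units of $\mathcal O$. Let
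$\mathbb K$ be an algebraically closed field containing $\mathcal O$, and choose
$q\in\mathbb K$ with $q^2+q^{-2}=\hat\beta$. The recurrence has the distinct
characteristic roots $1,q^2,q^{-2}$, so the new sequences have the form
\eqref{eq:qr1}. Here $bc\ne0$, since otherwise
$\hat\theta_2-\hat\theta_1=q^{\pm2}(\hat\theta_1-\hat\theta_0)$, contrary to
algebraic independence. Similarly $b^*c^*\ne0$. So Proposition~\ref{prop:exist}
gives a sharp weak system over $\mathbb K$, of dimension $2^d$, with these
eigenvalues and trace sequence $\{m_i\}$.

For a polynomial $f$ over $\mathcal O$ in two noncommuting variables, define
$\phi(f)$ by $E^*_0f(A,A^*)E^*_0=\phi(f)E^*_0$. The proof of
Proposition~\ref{prop:corner} divides only by differences of eigenvalues, so
$\phi(f)\in\mathcal O$ by \eqref{eq:moment}. Evaluating at our point, we obtain a
linear form $\bar\phi$ on the free $\F$-algebra $\mathcal A$ in two variables.
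Consider the $\mathcal A$-module $\bar V=\mathcal A/J$, where
$J=\{g\in\mathcal A:\bar\phi(\mathcal Ag)=0\}$.

The dimension of $\bar V$ is the rank of the matrix $(\bar\phi(fg))$, where $f,g$
run over the monomials. It is at most $2^d$, because the matrix $(\phi(fg))$ has
rank at most $2^d$ and so its larger minors vanish. Every identity $f(A,A^*)=0$
with coefficients in $\mathcal O$ specializes to an identity on $\bar V$. So
$\bar V$ is a weak system for $(\{\theta_i\};\{\theta^*_i\})$ on which
$E^*_0E_iE^*_0=m_iE^*_0$. The vector $\bar v=1+J$ is nonzero, since
$\bar\phi(1)=1$. From $\phi(fE^*_0g)=\phi(f)\phi(g)$ we get
$E^*_0g\bar v=\bar\phi(g)\bar v$ for all $g\in\mathcal A$. Hence $\bar V$ is
sharp, with trace sequence $\{m_i\}$.
\end{pf}

\end{document}
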